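\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Ladders and Kites: A Short Proof of the $4$-Bridge Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2022 paper by Bodwin, Hoppenworth, and Trabelsi introduced the bridge girth of path systems.
Its central extremal theorem bounds the size of a system with $n$ nodes, $p$ paths, and bridge girth $>4$ by $O(n^{3/4}p^{1/2}+n^{5/8}p^{11/16}+n+p)$.
We prove this theorem from the definitions, by counting one family of quadrilaterals in two ways.
The argument has two advantages:
\begin{itemize}
\item It takes about two pages. It needs no random subsystem, no decomposition by path length, no induction, and no earlier extremal bound.
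\item It yields the stronger bound $O(n^{3/4}p^{1/2}+n^{4/7}p^{5/7}+n+p)$. This also improves the later bound of Bodwin and Le, and so gives sparser reachability preservers.
\end{itemize}
\end{abstract}

\section{Introduction}

A basic problem in network design is to discard most edges of a directed graph while keeping prescribed pairs of nodes connected.
Bodwin, Hoppenworth, and Trabelsi \cite{BHT} showed that this problem, along with several others, is governed by a girth problem for \emph{path systems}.
The hardest part of their paper is an upper bound on the size of systems with no \emph{bridge} on four or fewer nodes.
We give a short proof of that bound.

\subsection{Bridge Girth and Previous Bounds}

\begin{definition}[Path Systems]
A path system $S=(V,\Pi)$ consists of a finite node set $V$ and a finite multiset $\Pi$ of paths, each a sequence of distinct nodes.
Its size is $\|S\|:=\sum_{\pi\in\Pi}|\pi|$, where $|\pi|$ counts the nodes of $\pi$.
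We write $u<_\pi v$ if $\pi$ visits $u$ and later visits $v$.
\end{definition}

\begin{definition}[Bridge Girth \cite{BHT}]
For $b\ge2$, distinct nodes $v_1,\dots,v_b$ and distinct paths $\pi_1,\dots,\pi_b$ form a $b$-bridge if
\[
v_1<_{\pi_1}v_2<_{\pi_2}\dots<_{\pi_{b-1}}v_b
\qquad\text{and}\qquad v_1<_{\pi_b}v_b .
\]
Here $\pi_b$ is the river and the other paths are the arcs.
A system has bridge girth $>k$ if it has no $b$-bridge with $b\le k$.
The largest size of such a system with $n$ nodes and $p$ paths is denoted $\beta(n,p,k)$.
For $k=\infty$, all bridges are forbidden.
\end{definition}

Forbidding $2$- and $3$-bridges gives the bound $O(n^{2/3}p^{2/3}+n+p)$ by a standard neighborhood count.
The theorem that concerns us says that forbidding $4$-bridges as well gains a polynomial factor.

\begin{theorem}[\cite{BHT}]\label{thm:old}
$\beta(n,p,4)=O\left(n^{3/4}p^{1/2}+n^{5/8}p^{11/16}+n+p\right)$.
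\end{theorem}

Its main application is to \emph{reachability preservers} \cite{AB}.
For a directed graph $G$ and a set of demand pairs, such a preserver is a subgraph that has an $s\leadsto t$ path for every demand pair $(s,t)$ that has one in $G$.
Bodwin and Le \cite{BL} later developed the framework of \cite{BHT} further and lowered the second term; see Table~\ref{tbl:bounds}.
We know of no other proofs of Theorem~\ref{thm:old}.

\subsection{Our Results}

We prove:

\begin{theorem}\label{thm:main}
$\beta(n,p,4)=O\left(n^{3/4}p^{1/2}+n^{4/7}p^{5/7}+n+p\right)$.
\end{theorem}

This implies Theorem~\ref{thm:old} for all $n$ and $p$.
Indeed, if $p\le n^2$ then
\[
n^{4/7}p^{5/7}=p\,(n^2/p)^{2/7}\le p\,(n^2/p)^{5/16}=n^{5/8}p^{11/16},
\]
and if $p>n^2$ then $n^{4/7}p^{5/7}<p$.
Since $2/7<1-1/\sqrt2$, the same comparison applies to the bound of \cite{BL}.

\begin{corollary}\label{cor:rp}
Any $p$ demand pairs in an $n$-node directed graph admit a reachability preserver with $O(n^{3/4}p^{1/2}+n^{4/7}p^{5/7}+n)$ edges.
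\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
\textbf{Bound} & \textbf{Exponent at $p=n$} & \textbf{Source}\\
\hline
$O(n^{2/3}p^{2/3}+n)$ & $4/3\approx1.333$ & \cite{AB}\\
$O(n^{3/4}p^{1/2}+n^{5/8}p^{11/16}+n)$ & $21/16\approx1.313$ & \cite{BHT}\\
$O(n^{3/4}p^{1/2}+n^{2-\sqrt2+o(1)}p^{1/\sqrt2}+n)$ & $2-1/\sqrt2\approx1.293$ & \cite{BL}\\
$O(n^{3/4}p^{1/2}+n^{4/7}p^{5/7}+n)$ & $9/7\approx1.286$ & \textbf{New}\\
\hline
\end{tabular}
\caption{Upper bounds for reachability preservers.\label{tbl:bounds}}
\end{table}

\subsection{Technical Overview}

We start from an idea of \cite{BHT}.
When $4$-bridges are forbidden, the connections from one path to another cannot cross, so they line up like the rungs of a ladder.
In a large system, most rungs are therefore close to the next rung.
Two close rungs bound a quadrilateral in which two \emph{opposite} sides are short (Figure~\ref{fig:main}, left).

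The difficulty is to show that there cannot be many of these quadrilaterals.
In \cite{BHT} this is done by building a random subsystem around a base path and estimating the sum of its squared path lengths.
The lower estimate uses a charging argument.
The upper estimate sorts paths into short, medium, and long ones, and applies the bound on $\beta(n,p,3)$ at each dyadic length.
A separate argument handles subsystems of constant average length, and the two cases are then balanced.

We replace all of this with one step.
The quadrilateral consists of two routes from its first corner to its last.
One route begins with a short side, and the other ends with one.
If a pair of nodes has $A$ routes of the first kind and $B$ of the second, then it carries at most $AB\le(A^2+B^2)/2$ quadrilaterals.
Apart from repeated routes, $A^2$ and $B^2$ count \emph{kites}, in which the two short sides are \emph{adjacent} (Figure~\ref{fig:main}, right).
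Kites are easy to count: given the two short sides and the path carrying one other side, the absence of $3$-bridges determines the last corner.
Counting $4$-cycles by opposite corners is a classical device.
What is new here is its use to bring the two short sides together.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,dot/.style={circle,fill,inner sep=1.6pt}]
\draw[gray,->] (0,-0.2) node[below,black]{$\pi_1$} -- (0,2.4);
\draw[gray,->] (2.8,-0.2) node[below,black]{$\pi_2$} -- (2.8,2.4);
\node[dot,label=left:$x_i$] (x) at (0,0.3) {};
\node[dot,label=left:$x_{i+1}$] (xx) at (0,1.3) {};
\node[dot,label=right:$y_i$] (y) at (2.8,0.7) {};
\node[dot,label=right:$y_{i+1}$] (yy) at (2.8,1.7) {};
\draw[ultra thick,->] (x)--(xx);
\draw[ultra thick,->] (y)--(yy);
\draw[->] (x)--(y);
\draw[->] (xx)--(yy);
\node[dot,label=left:$u$] (u) at (6,1) {};
\node[dot,label=above:$w$] (w) at (6.8,1.8) {};
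\node[dot,label=below:$w'$] (ww) at (6.8,0.2) {};
\node[dot,label=right:$v$] (v) at (9.8,1) {};
\draw[ultra thick,->] (u)--(w);
\draw[ultra thick,->] (u)--(ww);
\draw[->] (w)--(v);
\draw[->] (ww)--node[below]{$\tau$}(v);
\end{tikzpicture}
\caption{Two close rungs of a ladder (left) and a kite (right). Short sides are bold.\label{fig:main}}
\end{figure}

Sections~\ref{sec:prelim} and~\ref{sec:main} contain the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:rp} derives Corollary~\ref{cor:rp}.
Appendix~\ref{app:two}, which is independent of the rest, shortens the proof of the other principal extremal result of \cite{BHT}, the lower bound for $k=2$.

\subsection{Open Problems}

We do not know whether Theorem~\ref{thm:main} is tight.
If one forbids cycles of at most four paths in \emph{every} orientation, then the Moore bound gives size $O(n^{5/4})$ at $p=n$.
Is $\beta(n,n,4)=O(n^{5/4})$ as well?
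It would also be interesting to adapt the kite count to the online preservers of \cite{BL}, where only certain ordered bridges are forbidden.

\section{Preliminaries on Path Systems}\label{sec:prelim}

We use the following conventions.
\begin{itemize}
\item The \emph{degree} of a node is the number of paths through it. A system is \emph{$d$-regular} if all degrees equal $d$.
\item A system is \emph{linear} if any two of its paths have at most one common node.
\item Paths may be empty. This does not affect $\beta$.
\item Reversing every path takes $b$-bridges to $b$-bridges. This is what we mean by ``symmetry'' below.
\end{itemize}

The next lemma combines two preprocessing steps of \cite{BHT}, node splitting and the removal of $2$-cycles.
We will not need to regularize path lengths.

\begin{lemma}[Cleaning Lemma]\label{lem:clean}
Let $S$ have $n$ nodes, $p$ paths, and bridge girth $>4$, and let $d$ be a positive integer.
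Then there is a linear $d$-regular system $S'$ with $p$ paths, bridge girth $>4$, and $\|S'\|\ge\|S\|-3nd$.
\end{lemma}

\begin{proof}
Say that two paths through $v$ \emph{conflict at $v$} if they share a second node.
As there are no $2$-bridges, they visit the two nodes in opposite orders.
Suppose that $\pi$ conflicts at $v$ with distinct paths $\sigma,\sigma'$, through respective nodes $u,u'$ that both follow $v$ on $\pi$.
Then $u<_\sigma v$ and $u'<_{\sigma'}v$.
If $u=u'$, this is a $2$-bridge.
Otherwise, say $u<_\pi u'$; then $u,u',v$ form a $3$-bridge with river $\sigma$.
So the nodes after $v$ on $\pi$ cause at most one conflict, and by symmetry so do the nodes before $v$.

We can therefore greedily $3$-color the paths through $v$ so that conflicting paths get different colors.
Cut each color class into groups of exactly $d$ paths, with fewer than $d$ left over.
Give each group its own copy of $v$, and delete $v$ from the leftover paths.
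Doing this for all $v$ at once gives a $d$-regular system $S'$ and reduces the size by at most $3nd$.
It is linear, since paths in a common group do not conflict.

A bridge of $S'$ on nodes $v_1,\dots,v_b$ with $b\le4$ would give a bridge of $S$, unless two of the $v_i$ were copies of one node.
Two such copies lie on no common path, so we would have $b=4$, with the copies being $v_1,v_3$ or $v_2,v_4$.
But then the river forms a $2$-bridge in $S$ with $\pi_3$ or $\pi_1$, respectively.
Thus $S'$ has bridge girth $>4$.
\end{proof}

\section{The Upper Bound for $k=4$}\label{sec:main}

\subsection{Setup}

Fix a linear $d$-regular system with $p$ paths, size $m$, and bridge girth $>4$.
It has $m/d$ nodes.
Let $h>0$ be a real parameter.

A \emph{hop} $u\to v$ is a pair of nodes with $u<_\pi v$ for some path $\pi$.
By linearity, $\pi$ is the only path containing both nodes; we say that it \emph{carries} the hop.
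Let $T=\sum_\pi\binom{|\pi|}{2}$ be the number of hops.
A hop is \emph{short} if $v$ is at most $h$ positions after $u$ on $\pi$.
At most $dh$ short hops leave any node, and at most $dh$ enter it.

The following standard fact is our only further use of $3$-bridges.

\begin{lemma}\label{lem:one}
If $z\notin\pi$, then there is at most one hop from $z$ to a node of $\pi$, and at most one hop from a node of $\pi$ to $z$.
\end{lemma}

\begin{proof}
Suppose that $z\to u$ and $z\to v$, with $u<_\pi v$.
The paths carrying these two hops differ from $\pi$ because they contain $z$, and from each other by linearity.
So $z,u,v$ form a $3$-bridge.
The second claim follows by symmetry.
\end{proof}

For each ordered pair of nodes $(u,v)$ that is \emph{not} a hop, define
\begin{align*}
A(u,v)&:=\left|\{w \ :\ u\to w\to v\text{ and } u\to w\text{ is short}\}\right|,\\
B(u,v)&:=\left|\{w \ :\ u\to w\to v\text{ and } w\to v\text{ is short}\}\right|.
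\end{align*}
Summing over these pairs, let
\[
Q:=\sum A(u,v)\,B(u,v).
\]
We will bound $Q$ from below and from above.

\subsection{Counting Ladders}

The noncrossing argument in the next proof is due to \cite{BHT}.

\begin{lemma}\label{lem:ladder}
$Q\ge(d-1)^2\,T-p^2-2pm/h$.
\end{lemma}

\begin{proof}
A \emph{rung} of an ordered pair of paths $(\pi_1,\pi_2)$ is a hop from a node of $\pi_1\setminus\pi_2$ to a node of $\pi_2\setminus\pi_1$.
By linearity and regularity, every hop is a rung of exactly $(d-1)^2$ pairs.

Let $x\to y$ and $x'\to y'$ be different rungs of $(\pi_1,\pi_2)$.
Lemma~\ref{lem:one} gives $x\ne x'$ and $y\ne y'$, so the four nodes are distinct.
The paths carrying the two rungs differ from $\pi_1,\pi_2$ by definition, and from each other by linearity.
If $x<_{\pi_1}x'$ and $y'<_{\pi_2}y$, then $x\to x'\to y'\to y$ and $x\to y$ would form a $4$-bridge.
Hence the rungs of $(\pi_1,\pi_2)$ can be listed as $x_1\to y_1,\dots,x_r\to y_r$ with
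\[
x_1<_{\pi_1}\dots<_{\pi_1}x_r
\qquad\text{and}\qquad
y_1<_{\pi_2}\dots<_{\pi_2}y_r .
\]
At most $|\pi_1|/h$ of the hops $x_i\to x_{i+1}$ fail to be short, and at most $|\pi_2|/h$ of the hops $y_i\to y_{i+1}$ do.
So both are short for at least $r-1-(|\pi_1|+|\pi_2|)/h$ indices $i$.

Take such an index.
The pair $(x_i,y_{i+1})$ is not a hop, by Lemma~\ref{lem:one}.
The node $x_{i+1}$ is counted by $A(x_i,y_{i+1})$, and $y_i$ is counted by $B(x_i,y_{i+1})$.
Thus the tuple $(x_i,x_{i+1},y_i,y_{i+1})$ contributes $1$ to $Q$.
No tuple arises twice, since it determines $\pi_1$ and $\pi_2$.
Now sum over the $p^2$ pairs $(\pi_1,\pi_2)$: the values $r$ total $(d-1)^2T$, and the values $|\pi_1|+|\pi_2|$ total $2pm$.
\end{proof}

\subsection{Counting Kites}

\begin{lemma}\label{lem:kite}
$Q\le dh\,T+md^2h^2$.
\end{lemma}

\begin{proof}
We have $AB\le(A^2+B^2)/2$, and reversing all paths exchanges $\sum A^2$ with $\sum B^2$.
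So it suffices to prove the bound for $\sum A(u,v)^2$.
This sum counts the tuples $(u,w,w',v)$ in which $u\to w$ and $u\to w'$ are short hops, $w\to v$ and $w'\to v$ are hops, and $(u,v)$ is not a hop.

To specify a tuple with $w=w'$, choose the hop $w\to v$ and then a short hop entering $w$.
There are at most $T\cdot dh$ ways to do so.

To specify a tuple with $w\ne w'$, choose $u$, the two short hops leaving $u$, and the path $\tau$ through $w'$ that carries $w'\to v$.
There are at most $(m/d)\cdot(dh)^2\cdot d=md^2h^2$ ways to do so, and we claim that these choices determine $v$.
First, $u\notin\tau$: otherwise linearity gives $u<_\tau w'<_\tau v$, making $(u,v)$ a hop.
By Lemma~\ref{lem:one}, the only hop from $u$ to $\tau$ is then $u\to w'$, and so $w\notin\tau$.
By Lemma~\ref{lem:one} again, $v$ is the only node of $\tau$ that receives a hop from $w$.
\end{proof}

\subsection{Completing the Proof}

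\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a system with $n$ nodes, $p$ paths, bridge girth $>4$, and size $M$.
We may assume that $M\ge12n$ and $M\ge4p$.
Apply Lemma~\ref{lem:clean} with $d:=\lfloor M/(6n)\rfloor\ge2$.
The cleaned system has size $m\ge M/2$ and average path length $\ell:=m/p\ge2$.
By convexity, it has $T\ge p\ell(\ell-1)/2\ge m\ell/4$ hops.
Lemmas~\ref{lem:ladder} and~\ref{lem:kite} give
\[
\left((d-1)^2-dh\right)T\ \le\ md^2h^2+p^2+2pm/h .
\]
Set $h:=\min\{d,\sqrt\ell\}/8$.
Then $(d-1)^2-dh\ge d^2/8$, and $h^2\le\ell/64$, and $p^2=pm/\ell\le pm/h$.
Therefore
\[
\frac{md^2\ell}{32}\ \le\ \frac{md^2\ell}{64}+\frac{3pm}{h},
\qquad\text{that is,}\qquad d^2\ell h\le192\,p .
\]
So either $d^3\ell=O(p)$ or $d^2\ell^{3/2}=O(p)$.
Now substitute $d\ge M/(12n)$ and $\ell\ge M/(2p)$.
The first alternative gives $M^4=O(n^3p^2)$, and the second gives $M^7=O(n^4p^5)$.
Hence $M=O(n^{3/4}p^{1/2}+n^{4/7}p^{5/7})$.
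\end{proof}

\section{Reduction from Reachability Preservers}\label{sec:rp}

The reduction from preservers to $\beta(n,p,\infty)$ is due to \cite{BHT}.
For completeness we give a direct proof, which avoids their independence lemma.
Its ingredients are known: contracting strong components and assigning edges to demand pairs, as in \cite{AB}, and recording one endpoint per edge, as in the online arguments of \cite{BHT,BL}.

\begin{proof}[Proof of Corollary~\ref{cor:rp}]
In each strongly connected component, keep a spanning in-tree and out-tree with a common root, and contract the component.
This costs fewer than $2n$ edges, so we may assume that the graph is acyclic.
Discard the unreachable demand pairs, let $H$ be an edge-minimal preserver, and fix a route in $H$ for each demand pair.
By minimality, each edge $e$ of $H$ can be assigned to a demand pair $(s,t)$ all of whose $s\leadsto t$ paths in $H$ use $e$.
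Let $\pi_{s,t}$ list the heads of the edges assigned to $(s,t)$, in their order along its route.
These lists form a path system of size $|E(H)|$.

Suppose that this system has a bridge on nodes $v_1,\dots,v_b$ with river $\pi_{s,t}$.
Let $e$ be the edge assigned to $(s,t)$ that enters $v_b$.
Follow the route of $(s,t)$ to $v_1$, then the routes of the arcs to $v_b$, and then the route of $(s,t)$ to $t$.
This walk enters $v_b$ by an edge assigned to the demand pair of the last arc, which is not $e$.
As $H$ is acyclic, it enters $v_b$ only once.
So it avoids $e$, a contradiction.

Thus Theorem~\ref{thm:main} bounds $|E(H)|$.
The term $p$ can be dropped, since $p\le n^2$ implies $p\le n^{4/7}p^{5/7}$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
Amir Abboud and Greg Bodwin.
Reachability preservers: New extremal bounds and approximation algorithms.
\emph{SIAM Journal on Computing}, 53(2):221--246, 2024. arXiv:1710.11250.

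\bibitem{BHT}
Greg Bodwin, Gary Hoppenworth, and Ohad Trabelsi.
Bridge girth: A unifying notion in network design.
In \emph{Proceedings of FOCS}, 2023. arXiv:2212.11944.

\bibitem{BL}
Greg Bodwin and Tuong Le.
Improved online reachability preservers.
In \emph{Proceedings of SODA}, 2025. arXiv:2410.20471.

\end{thebibliography}

\appendix

\section{The Lower Bound for $k=2$}\label{app:two}

The construction below, quadratics ordered by derivative, is from \cite{BHT}.
We only shorten its verification, by keeping half of each path.

\begin{theorem}[\cite{BHT}]
$\beta(n,p,2)=\Omega\left(\min\{n^{2/3}p,\ np^{1/2}\}\right)$.
\end{theorem}

\begin{proof}
Let $q$ be the least odd prime with $q^3\ge n$ and $q^2\ge p$.
By Bertrand's postulate, $q=O(\max\{n^{1/3},p^{1/2}\})$.
Let $I:=\{0,1,\dots,(q-1)/2\}\subseteq\mathbb F_q$.
The nodes are the $q^3$ polynomials of degree at most $2$ over $\mathbb F_q$.
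For each $(x,y)\in\mathbb F_q^2$, form a path from the polynomials $f$ with $f(x)=y$ and $f'(x)\in I$, in nondecreasing order of $f'(x)$.

Suppose that $f$ precedes $g$ on the paths of two different points $(x_1,y_1)$ and $(x_2,y_2)$.
Then $x_1\ne x_2$, and $g-f=c(X-x_1)(X-x_2)$ for some $c\ne0$.
The derivatives of $g-f$ at $x_1$ and $x_2$ are thus nonzero and opposite.
But the ordering forces both to lie in $I$, which is impossible.
So there is no $2$-bridge.

Each path contains $q|I|>q^2/2$ of the $q^3$ nodes.
Keeping $n$ nodes and $p$ paths uniformly at random therefore leaves expected size at least $np/(2q)$, as required.
\end{proof}

\end{document}
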